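\documentclass[11pt,letterpaper]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage{booktabs,enumitem,tcolorbox}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\E}{\mathbf{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\lay}[1]{\langle #1\rangle}
\newcommand{\Lb}{\bar L}
\newcommand{\Dl}{D^{\mathrm{light}}}

\title{Edge-weighted Online Stochastic Matching:\\ A $0.7007$-Competitive Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a $0.7007$-competitive algorithm for edge-weighted online stochastic matching with arbitrary arrival rates and without free disposal. The best previous ratio, about $0.70042$, is due to Feldman and Molina, who also showed that the optimal ratio is below $0.70132$. Their ratio is therefore not optimal, and the optimal ratio, rounded to three decimals, is $0.701$. Our algorithm serves edges in the early stage faster than the offline solution suggests, which lets it start them later. This may overbook an online vertex type. We prove that an overbooked type must have spare matching opportunities in the late stage, and that they pay for the overbooking. The guarantee holds edge by edge.
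\end{abstract}

\section{Introduction}

In online bipartite matching, introduced by Karp, Vazirani and Vazirani~\cite{KVV}, the \emph{offline vertices} are known in advance and each \emph{online vertex} must be matched or discarded when it arrives. In online advertising, these are advertisers and impressions, and an edge weight is the value of showing an advertisement. Feldman, Mehta, Mirrokni and Muthukrishnan~\cite{FMMM} proposed the \emph{online stochastic matching} model, where online vertices draw their types independently from a known distribution. Their Suggested Matching algorithm is $(1-\frac1e)$-competitive, also with edge weights.

For edge weights and arbitrary arrival rates, Yan~\cite{Yan24} was the first to beat $1-\frac1e$, with a ratio of $0.645$. The ratio was raised to $0.650$~\cite{FQWZ} and then to $0.662$~\cite{Yan25}. These results compare with the LP of Jaillet and Lu~\cite{JL}, against which $0.663$ is impossible~\cite{Yan25}.

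D\"utting, Feldman and Molina~\cite{DFM} found an exact substitute for such relaxations: the expected offline optimum equals the expected value of a transportation LP with independent exponential capacities. With this identity, Afshinmehr and Ashuri~\cite{AA} obtained a ratio of $0.7002$, and Feldman and Molina~\cite{FM} obtained approximately $0.70042$. The upper bound has meanwhile dropped from $0.703$~\cite{HSY} to $0.70147$~\cite{AA} and to approximately $0.70131$~\cite{FM}. The last constant is optimal for exchangeable instances, and general instances are strictly harder~\cite{FM}. These results leave open whether general instances bring the ratio all the way down to $0.70042$.

\subsection{Our Contributions and New Techniques}

We show that they do not, by giving a $0.7007$-competitive algorithm (Theorem~\ref{thm:main}). This removes about $30\%$ of the remaining gap and places the optimal ratio in $[0.7007,0.70132)$. We do not determine its exact value. Like the result of \cite{DFM}, ours is information-theoretic: the preprocessing uses exact expectations and a fixed point, and we do not claim a polynomial running time.

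\paragraph{Overbooking the Early Stage}
Following \cite{FM}, we cut the flow of each edge into \emph{layers}, where the offline solution uses layer $v$ with probability $v$. The analysis of \cite{FM} serves this layer at a rate of at most $v$. In our first stage, the layer asks for a share $K(v)$ of the arrivals of its type, with $K(v)=1$ for $v\ge0.7007$. The early matches can then be made later, so offline vertices stay free for longer. The difficulty is that the shares requested from one type may add up to more than $1$.

\paragraph{Overbooking Forces Second Choices}
Suppose each neighbor of a type has an independent uniform rank, and is available if its rank is at most $q\approx0.3$. The share of an edge is roughly the probability that the offline solution picks it with a rank in $(q,1-q)$, divided by $1-2q$. Among $m$ neighbors, the probability that some rank is in this band while no neighbor is available is
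\[
(1-q)^m-q^m\le1-2q.
\]
So if the shares exceed $1$, the offline solution sometimes picks an unavailable neighbor while another one is available. Our last stage uses these events for second choices.

\paragraph{One Priority Order for Delays and Second Choices}
The second choices have to reach the edges that overbooking delays. We use the same priority order to hand out the early arrivals and the second choices. We prove that every prefix of every order is compensated, and a random order then compensates every edge.

\subsection{Related Work}

For unweighted matching, the optimal ratio is $1-e^{1-e}\approx0.8206$, by the upper bound of \cite{CGPV} and the algorithm of \cite{DFM}. The same ratio is optimal for edge weights with free disposal~\cite{AA}. Integral arrival rates also make the edge-weighted problem easier, as the ratio of $0.705$ in \cite{BSSX} already shows.

Several of our ingredients come from earlier work. Following the conditional expectation of the offline solution is the posterior policy of \cite{DFM}. The layers, the availability curve $q(t)$ below, and the device of setting vertices aside to keep their states independent are from \cite{FM}. The division into three stages, with second choices kept to the last one, follows \cite{Yan24}, and second choices go back to \cite{FMMM,MOS,JL}. Mixing priority orders is standard in the study of reduced-form auctions~\cite{Border}.

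\section{Preliminaries}

\paragraph{The Model}
We are given finite sets $I$ of online vertex types and $J$ of offline vertices. Type $i$ has neighbors $J_i\subseteq J$ and weights $w_{ij}\ge0$. Its vertices arrive in $[0,1]$ by an independent Poisson process of rate $\lambda_i>0$. Each arrival is immediately and irrevocably matched to an unmatched neighbor or discarded. Let $\mathrm{OPT}$ be the expected maximum weight of a matching in the realized graph. An algorithm is $\Gamma$-competitive if its expected weight is at least $\Gamma\cdot\mathrm{OPT}$ on every instance. Such a ratio carries over to $n$ i.i.d.\ arrivals, with a loss of $o(1)$ as $n\to\infty$~\cite{HS,Yan25}.

\paragraph{Transportation LP}
For capacities $z\in\mathbb R_{\ge0}^J$, consider the following LP over flows $f\ge0$ on the edges:
\[
\text{maximize }\sum_{i,j}w_{ij}f_{ij}\quad\text{subject to}\quad
\sum_jf_{ij}\le\lambda_i\ \ \forall i\in I,\qquad \sum_if_{ij}\le z_j\ \ \forall j\in J.
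\]
We delete edges of weight $0$, and let $f(z)$ be the lexicographically largest optimal solution under a fixed order of the edges. We use two known results.

\begin{theorem}[{\cite[Theorem H.1]{DFM}}]
\label{thm:dfm}
If $(Z_j)_{j\in J}$ are independent exponential variables of mean $1$, then $\mathrm{OPT}=\sum_{i,j}w_{ij}\E[f_{ij}(Z)]$.
\end{theorem}

\begin{lemma}[{\cite[Lemma 3.1]{FM}, \cite[Lemma 2.4]{AA}}]
\label{lem:mono}
Each $f_{ij}(z)$ is continuous in $z$ and nondecreasing in $z_j$.
\end{lemma}

Let $x_{ij}=\E[f_{ij}(Z)]$. Our goal is to match every edge $(i,j)$ with probability $\Gamma x_{ij}$, where
\[
\Gamma=0.7007,\qquad\beta=1-\Gamma=0.2993.
\]

\section{Preprocessing Under the Transportation LP}

\subsection{Layers, Deficits and Shares}

The \emph{ranks} $U_j=e^{-Z_j}$ are independent and uniform in $(0,1)$. Let $y_{ij}(U)=f_{ij}(Z)/\lambda_i$, so that $\sum_jy_{ij}(U)\le1$. By Lemma~\ref{lem:mono}, there is a measure $\nu_{ij}$ on $(0,1]$ with
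\[
\nu_{ij}((u,1])=\E[y_{ij}(U)\mid U_j=u].
\]
We call its variable $v$ the \emph{layer}, and write $\lay F_{ij}=\int F(v)\dd\nu_{ij}(v)$.

\begin{lemma}
\label{lem:layers}
For $0\le u\le u'\le1$,
\begin{equation}
\label{eqn:band}
\E\big[y_{ij}(U)\mathbf 1\{u<U_j\le u'\}\big]=\lay{\min\{u'-u,(v-u)^+\}}_{ij}.
\end{equation}
In particular, $x_{ij}=\lambda_i\lay v_{ij}$ and $\sum_j\lay v_{ij}\le1$. For every $j$ and every measurable $F\ge0$,
\begin{equation}
\label{eqn:cap}
\sum_i\lambda_i\lay F_{ij}\le\int_0^1\frac{F(v)}v\dd v.
\end{equation}
\end{lemma}

\begin{proof}
Equation~\eqref{eqn:band} is Fubini's theorem. For \eqref{eqn:cap}, fix the other capacities, and let $z^*$ be the flow into $j$ when its constraint is dropped. Dropping a slack constraint does not change the lexicographic optimum, so $\sum_if_{ij}(z)=\min\{z_j,z^*\}$. Hence $\sum_i\lambda_i\nu_{ij}((u,u'])\le\ln(u'/u)$ for all $0<u<u'\le1$.
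\end{proof}

Define the \emph{availability curve}
\[
q(t)=\exp\big(1-(1-\ln\beta)e^{t-1}\big),\qquad\text{so that}\quad q'=-q(1-\ln q),\quad q(1)=\beta.
\]
The boundary times of our stages are $t_0=\beta$ and the time $t_1$ with $q(t_1)=0.35$. If layer $v$ is served at rate $\min\{v,q(t)\}$ after time $t_0$, it falls short of its target $\Gamma v$ by the \emph{deficit}
\[
L(v)=\int_{t_0}^1(v-q(t))^+\dd t.
\]
Let $\tau=L(1)$ and $\Lb(v)=\tau v-L(v)$. Since $L$ is convex and vanishes on $[0,\beta]$, the function $\Lb$ is concave and nonnegative. We will use the identity
\begin{equation}
\label{eqn:mass}
\int_0^1\frac{(v-q(t))^+}v\dd v=1-q(t)+q(t)\ln q(t)=1+q'(t).
\end{equation}

Next we define the shares. Let $\rho_{u,u'}(v)=\min\{1,(v-u)^+/(u'-u)\}$ be the ramp from $u$ to $u'$, and let
\[
\omega(t)=\frac{0.161-0.91(q(t)-\beta)}{q(t)},\qquad
\Omega=\int_{t_1}^1\omega(t)\dd t,\qquad
K(v)=\frac1\Omega\int_{t_1}^1\omega(t)\rho_{q(t),\Gamma}(v)\dd t.
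\]
Here $\omega(t)$ measures the worth of a second choice at time $t$. All integrals involving $\omega$ are over $[t_1,1]$. Let $T(v)=L(v)/K(v)$ for $v>\beta$, and $T(v)=0$ otherwise. We also use the ramps $K^+=\rho_{\beta,\Gamma}$ and $K^-=\rho_{0.411,\,0.97}$, which satisfy $K^-\le K\le K^+$.

We plan the first stage with a clock $s\in[0,\tau]$ that runs \emph{backwards} from time $t_0$. Layer $v$ asks for the share $K(v)$ while $s\le T(v)$. By \eqref{eqn:cap}, the requests at an offline vertex beyond clock value $s$ add up to at most
\[
a(s)=\int_0^1\frac{(L(v)-sK(v))^+}v\dd v.
\]
By \eqref{eqn:mass}, $a(0)=1-q(t_0)$. The following estimates involve only these explicit functions. We prove them in Appendix~\ref{app:num}.

\begin{lemma}
\label{lem:num}
\leavevmode
\begin{enumerate}[label=(\alph*),itemsep=2pt]
\item We have $0.0735\le1-t_1\le0.0736$, $q(t_0)\ge0.9095$, $q(t_0-0.09)<1$ and $0.291\le\tau\le0.29112$. Moreover, $0.328\le\omega\le0.538$ on $[t_1,1]$, and $0.031\le\Omega\le0.04$.
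\item For $v\le\Gamma$, $T(v)\le0.1036$. For $v\ge\Gamma$, $T(v)=L(v)\le0.1036\big(\frac{v-\beta}{\Gamma-\beta}\big)^2$. In particular, $T\le\tau$.
\item For all $v\in[0,1]$ and $q\in[\beta,0.35]$,
\[
\min\{v,q\}\le qL(v)/\tau+3.6\Lb(v),\qquad K^+(v)-v\le3\Lb(v),\qquad K^+(v)-K^-(v)\le5\Lb(v).
\]
Also $\int_0^1K^+\frac{\mathrm dv}v\le0.722$ and $\int_0^1(K^+-K^-)\frac{\mathrm dv}v\le0.323$.
\item $\int_0^\tau\frac{\mathrm ds}{1-a(s)}\le t_0$.
\end{enumerate}
\end{lemma}

\subsection{Priority Orders}
\label{sec:orders}

In this subsection we fix a type $i$ and drop it from the subscripts. For each $j\in J_i$, define
\[
D_j=\lay L_j,\qquad c_j(s)=\lay{K\min\{s,T\}}_j,\qquad r_j=\min\{1,18\lay{(v-\beta)^+}_j\}.
\]
Thus $D_j$ is the deficit of the edge, and $c_j(s)$ is its request in $[0,s]$. The function $c_j$ is concave and nondecreasing, with $c_j(0)=0$ and $c_j(\tau)=D_j$. We call the edge \emph{light} if $D_j\le0.8\tau$. For $A\subseteq J_i$, let $D_A$ and $c_A$ be the sums over $A$, and let $\Dl_A$ be the total deficit of the light edges to $A$. By Lemma~\ref{lem:layers},
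\begin{equation}
\label{eqn:idle}
0\le\sum_{j\in A}\lay{\Lb}_j\le\tau-D_A.
\end{equation}
We measure the overbooking of $A$ by
\[
C(A)=\int_0^\tau(c_A(s)-s)^+\dd s.
\]

For $t\in[t_1,1]$, consider the following experiment. Draw the ranks $U$, and call $j$ \emph{available} if $U_j\le q(t)$. Draw a \emph{first choice}, which is $j$ with probability $y_j(U)$ and nobody with the remaining probability. It \emph{fails} unless it is an available vertex. Independently, make each $j\in J_i$ a \emph{candidate} with probability $r_j$. Let $g_A(t)$ be the probability that the first choice fails and $A$ contains an available candidate. The next lemma is the core of the proof.

\begin{lemma}
\label{lem:key}
For every $A\subseteq J_i$, we have $1.1\,C(A)\le\int\omega g_A$.
\end{lemma}

\begin{proof}
Assume $C(A)>0$. By concavity, $C(A)=\int_0^\theta(c_A(s)-s)\dd s$ for some $\theta\in(0,\tau]$. Hence $C(A)=\frac1\Omega\int\omega(t)\Phi(q(t))\dd t$, where
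\[
\Phi(q)=\sum_{j\in A}\Big\langle\rho_{q,\Gamma}\int_0^\theta\min\{s,T\}\dd s\Big\rangle_j-\frac{\theta^2}2.
\]
Since $1.1\cdot0.028\le\Omega$, it suffices to fix $t$, write $q=q(t)\in[\beta,0.35]$ and $g=g_A(t)$, and prove $\Phi(q)\le0.028g$.

\medskip\noindent\emph{Step 1: $\Phi(q)\le0.0041$.}
Let $p=p(v)=\rho_{q,\Gamma}(v)/v$. As $\sum_j\lay v_j\le1$,
\[
\Phi(q)\le\sum_{j\in A}\Big\langle v\int_0^\infty(p\min\{s,T\}-s)^+\dd s\Big\rangle_j\le\sup_v\frac{T^2p(p-1)^+}2.
\]
For $v\le\Gamma$, we have $p\le1/\Gamma$ and $T\le0.1036$, which gives at most $0.0033$. For $v\ge\Gamma$, we have $p=1/v$, and Lemma~\ref{lem:num}(b) gives at most $0.207(v-\beta)^4(1-v)/v^2$. This is largest at the root $v=0.8124\ldots$ of $3v^2=(2-\beta)v+2\beta$, where it is below $0.0041$.

\medskip\noindent\emph{Step 2: reduction to a band of ranks.}
Let $z=\max\{1,\sqrt{\theta/0.123}\}$ and $W=(\Gamma-q)z$. Then $z^2\le2.367$ and $\Gamma\le q+W\le1$. We have
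\[
\frac2{\theta^2}\int_0^\theta\min\{s,T\}\dd s=1-\big((1-T/\theta)^+\big)^2\le\min\Big\{1,\sqrt{\frac{32T}{27\theta}}\Big\},
\]
because $2u-u^3\le\sqrt{32/27}$ for $u\ge0$. Note that $\frac{32}{27}\cdot0.1036<0.123$. By Lemma~\ref{lem:num}(b), the right-hand side is at most $1/z$ for $v\le\Gamma$. For $v\ge\Gamma$ it is at most $\min\{1,(v-q)/W\}$, since $1\le\frac{v-\beta}{\Gamma-\beta}\le\frac{v-q}{\Gamma-q}$. In both cases, its product with $\rho_{q,\Gamma}$ is at most $\rho_{q,q+W}$.

Let $Y$ be the probability that the first choice is some $j\in A$ with $q<U_j\le q+W$, and let $\varepsilon=Y-W$. By \eqref{eqn:band} and $\theta\le0.123z^2$,
\[
\Phi(q)\le\frac{\theta^2\varepsilon}{2W}\le0.028\,\Lambda\varepsilon^+,\qquad\text{where }\Lambda=\frac{z^3}{3.7(\Gamma-q)}.
\]
We may thus assume $\varepsilon>0$. By Step~1, it remains to prove $g\ge\min\{\Lambda\varepsilon,0.147\}$. This holds in particular if
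\begin{equation}
\label{eqn:goal}
g\ge\varepsilon+0.147(1-1/\Lambda)^+,
\end{equation}
because for $\Lambda>1$ the right-hand side is a convex combination of $\Lambda\varepsilon$ and $0.147$.

\medskip\noindent\emph{Step 3: finding an available candidate.}
Let $m$ be the number of $j\in A$ with $r_j=1$. Let $F$ be the sum of $\lay{(v-\beta)^+}_j$ over the other $j\in A$. These other vertices contribute at most $F$ to $Y$. The probability that none of them is an available candidate is at most $e^{-18qF}$. Independently of this event, with probability
\[
P_m=(1-q)^m-(1-q-W)^m,
\]
none of the $m$ sure candidates is available and one of them has its rank in the band. Therefore
\begin{equation}
\label{eqn:waste}
g\ge Y-Y_0,\qquad\text{where }Y_0=\min\big\{(1-q)^me^{-18qF},\ P_me^{-18qF}+F\big\}.
\end{equation}
The two bases in $P_m$ sum to at most $1$, so $P_m$ is nonincreasing for $m\ge1$. Also $P_1=W$ and $P_2\ge0.65^2-\beta^2>0.33$. In each of the following cases, $Y_0\le P_2$.
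\begin{itemize}[itemsep=0pt]
\item If $m=0$, then $F\ge Y>0.35$, so $Y_0\le e^{-18\beta\cdot0.35}<0.33$.
\item If $m\ge1$ and $F\ge0.15$, then $Y_0\le\Gamma e^{-2.7\beta}<0.33$.
\item If $m\ge2$ and $F<0.15$, then $F\le0.33(1-e^{-18qF})$ by concavity in $F$.
\end{itemize}
In these cases $g\ge\varepsilon+W-P_2$, and $W-P_2=W(W-1+2q)\ge0$. So \eqref{eqn:goal} follows from
\[
W(W-1+2q)-0.147(1-1/\Lambda)\ge0.
\]
To check this, note that the left-hand side is concave in $q$ and convex in $z$. At $z=1.3$ and $q\in\{\beta,0.35\}$, its value exceeds $0.01$ and its derivative in $z$ lies in $[0,0.03]$. The two tangents are thus positive for $z\ge1$.

The remaining case is $m=1$ and $F<0.15$. Here $Y\le W+F$, so $\varepsilon\le F$, and \eqref{eqn:waste} gives
\[
g\ge\varepsilon+\chi(F)-F,\qquad\text{where }\chi(F)=z(\Gamma-q)(1-e^{-18qF}).
\]
The function $\chi$ is concave in each of $F$ and $q$. Evaluating at $q\in\{\beta,0.35\}$ gives $\chi(0.06)\ge0.11z$ and $\chi(0.15)\ge0.21z$. Also $\Lambda\le z^3/1.297\le\frac{11}6z$. If $F\le0.06$, then $\chi(F)\ge\frac{11}6zF$, so $g\ge\frac{11}6z\varepsilon\ge\Lambda\varepsilon$. Otherwise $\chi(F)-F\ge0.11z-0.06>0$. The AM--GM inequality gives $0.11z+0.19/z^3\ge0.22$, so
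\[
0.11z-0.06\ge0.147-0.19/z^3\ge0.147(1-1/\Lambda),
\]
and \eqref{eqn:goal} holds again.
\end{proof}

A type whose deficits nearly fill the first stage has little spare time, and its light edges will need some extra compensation. For this purpose, define
\[
\psi(A)=\big(0.019\Dl_A-0.3(\tau-D_A)\big)^+.
\]

\begin{lemma}
\label{lem:full}
For every $A\subseteq J_i$, we have $C(A)\le0.13(\tau-D_A)$ and $1.1\,C(A)+\psi(A)\le\int\omega g_A$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:num}(c) and \eqref{eqn:idle}, $c_A(s)-s\le s\sum_{j\in A}\lay{K^+-v}_j\le3s(\tau-D_A)$. Integrating gives the first claim.

For the second, Lemma~\ref{lem:key} lets us assume $\psi(A)>0$. Then $D_A>0.272$. Fix $t$ and write $q=q(t)$. Since $v=(L+\Lb)/\tau$, Lemma~\ref{lem:num}(c) gives $(v-q)^+\ge(1-q)L/\tau-0.17\Lb$. So the first choice fails with probability at least
\[
\sum_{j\in A}\lay{(v-q)^+}_j\ge1-q-2.6(\tau-D_A).
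\]
The probability that $A$ has no available candidate is $\Pi=\prod_{j\in A}(1-qr_j)$. We claim that
\begin{equation}
\label{eqn:pi}
1-q-\Pi\ge0.7\Dl_A.
\end{equation}
This holds if $\Pi\le(1-q)^2$, because $q(1-q)\ge0.7\tau$. Convexity gives $L\le\tau(v-\beta)^+/\Gamma$, and thus $r_j\ge\min\{1,43D_j\}$. Hence $\Pi\le(1-q)^2$ if $A$ has no sure candidate or at least two.

Suppose it has exactly one, and let $D'$ be the total deficit of the other vertices. Then $\Pi\le(1-q)e^{-43qD'}$. If $D'\ge0.035$, this is again at most $(1-q)^2$. If $D'<0.035$, the sure candidate has a deficit above $0.237>0.8\tau$. So $\Dl_A=D'$, and $(1-q)(1-e^{-43qD'})\ge0.7D'$ gives \eqref{eqn:pi}.

Therefore $g_A(t)\ge0.7\Dl_A-2.6(\tau-D_A)$. As $0.031\le\Omega\le0.04$,
\[
\int\omega g_A-1.1\,C(A)\ge0.019\Dl_A-(0.104+0.143)(\tau-D_A)\ge\psi(A).\qedhere
\]
\end{proof}

Given an order of $J_i$, and if the first choice fails, the \emph{second choice} is the first available candidate in that order, if there is one. The following theorem is the outcome of the preprocessing.

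\begin{theorem}
\label{thm:pre}
For each type $i$, there are a distribution $\mathcal O_i$ over orders of $J_i$, nondecreasing Lipschitz functions $e_{ij}$ on $[0,\tau]$, and numbers $n_{ij}$ with the following properties. Let $b_{ij}=c_{ij}-e_{ij}$ and $C_{ij}=\int_0^\tau b_{ij}$. Let $g_{ij}(t)$ be the probability that $j$ is the second choice when the order is drawn from $\mathcal O_i$. Then:
\begin{enumerate}[label=(\arabic*),itemsep=2pt]
\item $0\le e_{ij}\le c_{ij}$, $e_{ij}(\tau)=D_{ij}$, and $\sum_je'_{ij}\le1$ almost everywhere;
\item $1.1\,C_{ij}\le n_{ij}\le\min\{0.321D_{ij},\int\omega g_{ij}\}$;
\item $\sum_j(1.18n_{ij}-0.8C_{ij})\ge0.022\Dl_{J_i}-0.46(\tau-D_{J_i})$.
\end{enumerate}
\end{theorem}

\begin{proof}
First fix an order. For a vertex $j$ preceded by the set $A$, let
\[
e_j(s)=\min\{c_j(s),(s-c_A(s))^+\},\qquad n_j=\max\{1.1\,C_j,\ \psi(A\cup\{j\})-\psi(A)\}.
\]
The function $(s-c_A(s))^+$ is convex, nonnegative and zero at $0$, so $e_j$ is nondecreasing. Over any prefix $A$, the $e_j$ sum to $\min\{s,c_A(s)\}$, which is concave with slope at most $1$. Together with $D_{J_i}\le\tau$, this gives (1).

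Over any prefix $A$, the $C_j$ sum to $C(A)$. Since $C_j\le\tau D_j$ and the increment of $\psi$ lies in $[0,0.319D_j]$, we have $n_j\le0.321D_j$. Property (3) follows from $\sum_jn_j\ge\psi(J_i)$ and the first claim of Lemma~\ref{lem:full}. All these properties are preserved when we average over orders.

It remains to obtain $n_j\le\int\omega g_j$. Over any prefix $A$, the $g_j$ sum to $g_A$. So by Lemma~\ref{lem:full}, the numbers $\int\omega g_j-n_j$ have nonnegative prefix sums. Given any multipliers $\mu_j\ge0$, take the order of decreasing $\mu_j$. Summation by parts gives $\sum_j\mu_j(\int\omega g_j-n_j)\ge0$. By the minimax theorem, some distribution over orders makes the average of $\int\omega g_j-n_j$ nonnegative for every $j$. Take this distribution, and average $e_j$ and $n_j$ over it.
\end{proof}

\section{Layered Suggested Matching}

\subsection{Algorithm}

The first stage is Suggested Matching with time-dependent probabilities. After it, we keep a set $S$ of \emph{available} offline vertices and follow the offline solution conditioned on $S$. The last stage adds second choices. A vertex matched by a second choice \emph{stays} in $S$, which keeps the memberships in $S$ independent.

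A vertex that expects second choices needs fewer early matches, so it can follow the availability curve with a delay $d_j\in[0,0.09]$. We write
\[
q_j(t)=q(t-d_j)\quad\text{for }t_0\le t\le t_1,\qquad q_j(t)=q(t)\quad\text{for }t_1<t\le1.
\]

\begin{tcolorbox}
\textbf{Layered Suggested Matching}\\[1ex]
\emph{Parameters:} probabilities $\pi_{ij}(t)$ with $\sum_j\pi_{ij}(t)\le1$, delays $d_j$, and probabilities $\sigma_{ij}$.

\smallskip
\emph{When a vertex of type $i$ arrives at time $t\le t_0$:}
\begin{itemize}[itemsep=0pt,topsep=3pt]
\item Pick $j$ with probability $\pi_{ij}(t)$, and match to it if it is unmatched.
\end{itemize}
\emph{When a vertex of type $i$ arrives at time $t>t_0$:}
\begin{itemize}[itemsep=0pt,topsep=3pt]
\item Draw fresh independent ranks, with $U_j$ uniform in $(0,q_j(t)]$ if $j\in S$, and in $(q_j(t),1)$ otherwise. Pick the first choice $j$ with probability $y_{ij}(U)$.
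\item If the first choice is in $S$, remove it from $S$, and match to it if it is unmatched.
\item Otherwise, if $t>t_1$, draw an order from $\mathcal O_i$ and make each $k\in J_i$ a candidate independently with probability $r_{ik}$. Let $k$ be the first candidate in $S$, if any. With probability $\sigma_{ik}$, match to $k$ if it is unmatched. Do not change $S$.
\end{itemize}
\emph{Maintaining $S$, with independent randomness:}
\begin{itemize}[itemsep=0pt,topsep=3pt]
\item At time $t_0$, put each unmatched $j$ in $S$ with the probability that makes $\Pr[j\in S]=q_j(t_0)$.
\item After time $t_0$, remove each $j\in S$ at an additional rate, chosen so that its total removal rate in the current state is $1-\ln q_j(t)$.
\item At time $t_1$, keep each $j\in S$ with probability $q(t_1)/q(t_1-d_j)$.
\end{itemize}
\end{tcolorbox}

We call the parameters \emph{valid} if every $j$ is unmatched at time $t_0$ with probability at least $q_j(t_0)$.

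\subsection{Analysis}

Let $S_t$ be the set $S$ at time $t$, and let $L_j(v)=\int_{t_0}^1(v-q_j(t))^+\dd t$. We say that edge $(i,j)$ is \emph{hit} if an arrival of type $i$ has first choice $j$ while $j\in S$.

\begin{fact}
\label{fact:ind}
For valid parameters, the algorithm is well defined. The processes $\mathbf 1\{j\in S_t\}$ are independent across $j$, with $\Pr[j\in S_t]=q_j(t)$. Edge $(i,j)$ is hit at expected rate $\lambda_i\lay{\min\{v,q_j(t)\}}_{ij}$, and hence with total probability $\Gamma x_{ij}-\lambda_i\lay{L_j}_{ij}$.
\end{fact}

\begin{proof}
In the first stage, different offline vertices are picked by independent Poisson processes. Later, given $S\ni j$, first choices remove $j$ at rate
\[
\sum_i\lambda_i\E[y_{ij}(U)\mid S]\le\E[-\ln U_j\mid U_j\le q_j(t)]=1-\ln q_j(t).
\]
So the additional rate is nonnegative. The total rate is $-q_j'/q_j$ in every state, which proves the second claim. The ranks drawn at an arrival are therefore unconditionally independent and uniform, and \eqref{eqn:band} gives the last claim.
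\end{proof}

We choose the parameters backwards in time. For all valid parameters, the last stage starts with each vertex in $S$ independently with probability $0.35$, and with all vertices of $S$ unmatched. Run it from this distribution. Each arrival then performs the experiment of Section~\ref{sec:orders}. Let $\lambda_iG_{ij}$ be the probability that $(i,j)$ is matched by a second choice. Let $\lambda_iB_{ij}$ be the probability that $(i,j)$ is hit but \emph{blocked}, meaning that $j$ is already matched. Define
\[
\eta_j(t)=\sum_i\frac{\lambda_i\sigma_{ij}g_{ij}(t)}{q(t)},\qquad
h_j=\int_{t_1}^1\eta_j(t)\dd t,\qquad M_j=\int_{t_1}^1\eta_j(t)(q(t)-\beta)\dd t.
\]
By the definition of $\omega$,
\begin{equation}
\label{eqn:value}
\sum_i\lambda_i\sigma_{ij}\int\omega g_{ij}=0.161h_j-0.91M_j.
\end{equation}

\begin{lemma}
\label{lem:last}
The numbers $G_{ij}$ and $B_{ij}$ are continuous functions of $(\sigma_{i'j})_{i'\in I}$ alone, and:
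\begin{enumerate}[label=(\arabic*),itemsep=2pt]
\item $G_{ij}\ge1.18\,\sigma_{ij}\int\omega g_{ij}$;
\item $\sum_i\lambda_iB_{ij}\le M_j$ and $\sum_i\lambda_i(G_{ij}-B_{ij})\ge0.24h_j$;
\item $B_{ij}\le M_j/2.049$ and $B_{ij}\le0.02D_{ij}+0.06\lay{\Lb}_{ij}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\hat y_{ij}(t)$ and $\hat g_{ij}(t)$ be the probabilities that $j$ is the first and the second choice, respectively, of a type $i$ arrival at time $t$ in the state $S_t\cup\{j\}$. By Fact~\ref{fact:ind}, these processes are independent of the time at which $j$ leaves $S$. In particular, $q(t)\E[\hat g_{ij}(t)]=g_{ij}(t)$.

Second choices do not affect $S$. So given the trajectory of $S$ and the hits, the attempts to match $(i,j)$ by a second choice form independent Poisson processes, of rate $\lambda_i\sigma_{ij}\hat g_{ij}(t)$ while $j\in S_t$. With $H(t)=\int_{t_1}^t\sum_i\lambda_i\sigma_{ij}\hat g_{ij}$, this gives
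\[
G_{ij}=\sigma_{ij}\int_{t_1}^1q(t)\E\big[\hat g_{ij}(t)e^{-H(t)}\big]\dd t,\qquad
B_{ij}=\int_{t_1}^1q(t)\E\big[\hat y_{ij}(t)(1-e^{-H(t)})\big]\dd t.
\]
Continuity follows. Note that $\E[H'(t)]=\eta_j(t)$. By \eqref{eqn:cap},
\[
H'(t)\le\sum_i\lambda_ir_{ij}\le18(1-\beta+\beta\ln\beta)\le6.114,\qquad\text{so}\quad H(1)\le0.45.
\]

(1) This follows from $\omega\le0.538$ and $e^{-0.45}/0.538>1.18$.

(2) A blocked hit requires that $j$ is matched by a second choice and later leaves $S$. The expected number of attempts on $j$ that are followed by its leaving $S$ is $M_j$, which gives the first bound. Further, $\sum_i\lambda_i(G_{ij}-B_{ij})$ is at least the probability that $j$ is matched by a second choice and $j\in S_1$. By concavity, this probability is
\[
\beta\,\E[1-e^{-H(1)}]\ge\beta\,\frac{1-e^{-0.45}}{0.45}\,h_j\ge0.24h_j.
\]

(3) On $[t_1,1]$ we have $-q'\ge2.049q$. Using $\hat y_{ij}\le1$,
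\[
B_{ij}\le\int_{t_1}^1q(t)\E[H(t)]\dd t=\int_{t_1}^1\eta_j(t)\int_t^1q(t')\dd t'\dd t\le\frac{M_j}{2.049}.
\]
Using $H(t)\le6.114(t-t_1)$ and $q(t)\E[\hat y_{ij}(t)]=\lay{\min\{v,q(t)\}}_{ij}$ instead, we get $B_{ij}\le0.0166\lay{\min\{v,0.35\}}_{ij}$. Now apply Lemma~\ref{lem:num}(c).
\end{proof}

An edge reaches its target exactly when the first stage matches it with probability $\lambda_iN_{ij}$, where
\[
N_{ij}=\lay{L_j}_{ij}+B_{ij}-G_{ij}.
\]
Call the edge \emph{open} if $N_{ij}>0$. The next lemma turns the net gain from second choices into a delay.

\begin{lemma}
\label{lem:middle}
We can choose the $\sigma_{ij}$ and $d_j$ so that, with $\zeta_j=0.1788h_j$:
\begin{enumerate}[label=(\arabic*),itemsep=2pt]
\item $\zeta_j\le0.046$ and $L_j\le L-\zeta_jK^-$;
\item $N_{ij}\ge0$ and $\sum_i\lambda_iN_{ij}\le1-q_j(t_0)$;
\item $\sigma_{ij}\int\omega g_{ij}=n_{ij}$ on every open edge.
\end{enumerate}
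\end{lemma}

\begin{proof}
Fix $j$. By Theorem~\ref{thm:pre}(2), there are $\bar\sigma_{ij}\in[0,1]$ with $\bar\sigma_{ij}\int\omega g_{ij}=n_{ij}$. Consider any $\sigma$ in the box $\prod_i[0,\bar\sigma_{ij}]$. By $M_j\le0.0507h_j$, \eqref{eqn:value} and \eqref{eqn:cap},
\[
0.1148h_j\le\sum_i\lambda_in_{ij}\le0.321\,a(0)\le0.321\cdot0.0905.
\]
So $R=0.24h_j$ is at most $0.061$, and $\zeta_j=0.745R\le0.046$. Define $d_j$ by $q(t_1-d_j)=0.35+R$, that is,
\[
d_j=\int_{0.35}^{0.35+R}\frac{\mathrm du}{u(1-\ln u)}.
\]
The integrand is decreasing and convex. Its values at the left endpoint and at the midpoint give $R/0.75\le d_j\le R/0.717<0.09$. Now
\[
L(v)-L_j(v)=\int_0^{d_j}\big(\min\{v,q(t_0-u)\}-\min\{v,q(t_1-u)\}\big)\dd u.
\]
Here $q(t_1-u)\le0.411$. The gap $q(t_0-u)-q(t_1-u)$ is at least $0.559$ at $u=0$, and it grows with $u$ because $q(1-\ln q)$ is increasing in $q$. So the integrand is at least $0.559K^-(v)$, which proves (1).

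By \eqref{eqn:mass}, $\int_0^1L_j(v)\frac{\mathrm dv}v=1-q_j(t_0)+R$. Hence \eqref{eqn:cap} and Lemma~\ref{lem:last}(2) give the bound on the sum in (2).

It remains to choose $\sigma$. Each $N_{ij}$ is continuous on the box. By Brouwer's theorem, the map that projects $(\sigma_{ij}+N_{ij})_i$ onto the box has a fixed point. At this point, $N_{ij}>0$ implies $\sigma_{ij}=\bar\sigma_{ij}$, which is (3). Finally, $N_{ij}<0$ would imply $\sigma_{ij}=0$. Then $G_{ij}=0$ and $N_{ij}\ge0$, a contradiction.
\end{proof}

\begin{lemma}
\label{lem:first}
With these $\sigma_{ij}$ and $d_j$, we can choose the $\pi_{ij}(t)$ so that the first stage matches every edge $(i,j)$ with probability $\lambda_iN_{ij}$.
\end{lemma}

\begin{proof}
We first build a schedule on the clock $s$, and then convert it to real time.

\medskip\noindent\emph{Step 1: an allowance for lost availability.}
For each $j$, let
\[
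\Delta_j(s)=\min\Big\{a(0)-a(s),\ M_j+0.323\zeta_j+\sum_{i:\,(i,j)\text{ open}}\lambda_ib_{ij}(s)\Big\},\qquad
\phi_j(s)=\frac{\Delta_j(s)}{1-a(s)}.
\]
Both $1-a$ and $1-\phi_j$ are at least $q(t_0)\ge1/1.1$. By Lemma~\ref{lem:num}(d), Theorem~\ref{thm:pre}(2), Lemma~\ref{lem:middle}(3) and \eqref{eqn:value},
\begin{equation}
\label{eqn:area}
\int_0^\tau\phi_j\le\beta(M_j+0.323\zeta_j)+0.161h_j-0.91M_j\le\zeta_j-(0.91-\beta)M_j.
\end{equation}
The last step uses $0.1788(1-0.323\beta)>0.161$.

We have $b'_{ij}\le c'_{ij}\le\lay K_{ij}$ and $0\le-a'\le\int_0^1K\frac{\mathrm dv}v$. So \eqref{eqn:cap} and Lemma~\ref{lem:num}(c) give $\Delta_j'\le0.722$, and thus $\phi_j'\le0.8$, almost everywhere.

\medskip\noindent\emph{Step 2: the shortfall of an open edge.}
We say that a share function $\xi\ge0$ on edge $(i,j)$ \emph{uses time} $\int_0^\tau\xi$ and \emph{collects} $\int_0^\tau\xi(1-\phi_j)$. The share $e'_{ij}$ uses time $D_{ij}$. Since $b_{ij}(0)=b_{ij}(\tau)=0$, integration by parts gives
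\[
\int_0^\tau e'_{ij}\phi_j=\int_0^\tau c'_{ij}\phi_j+\int_0^\tau b_{ij}\phi_j'\le\lay K_{ij}\int_0^\tau\phi_j+0.8C_{ij}.
\]
On an open edge, Lemmas~\ref{lem:last}(1) and~\ref{lem:middle} give $N_{ij}\le D_{ij}-\zeta_j\lay{K^-}_{ij}+B_{ij}-1.18n_{ij}$. If the edge is not light, then $\lay K_{ij}\ge D_{ij}/\tau>0.8$, and so
\[
B_{ij}\le M_j/2.049\le(0.91-\beta)M_j\lay K_{ij}.
\]
Combining these bounds with \eqref{eqn:area}, we get for every open edge
\begin{equation}
\label{eqn:short}
N_{ij}-\int_0^\tau e'_{ij}(1-\phi_j)\le u_{ij}-\gamma_{ij},
\end{equation}
where
\[
u_{ij}=\zeta_j\lay{K^+-K^-}_{ij}+B_{ij}\mathbf 1\{(i,j)\text{ is light}\},\qquad\gamma_{ij}=1.18n_{ij}-0.8C_{ij}.
\]
On all edges, $u_{ij}\ge0$, and $0\le\gamma_{ij}\le D_{ij}$ by Theorem~\ref{thm:pre}(2).

\medskip\noindent\emph{Step 3: every type has enough time.}
Fix $i$. If $e'_{ij}$ collects at least $N_{ij}$, scale it down to collect exactly $N_{ij}$. The time saved is at least the reduction in the collected amount. Edges that are not open get share $0$. Each remaining edge keeps $e'_{ij}$ and collects its shortfall from the unused share of type $i$. This needs time at most $1.1$ times the shortfall, wherever that time lies. In every case, the edge needs total time at most $D_{ij}+1.1u_{ij}-\gamma_{ij}$.

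By Lemmas~\ref{lem:num}(c), \ref{lem:last}(3) and~\ref{lem:middle}(1), and by \eqref{eqn:idle},
\[
1.1\sum_ju_{ij}\le0.022\Dl_{J_i}+0.32(\tau-D_{J_i}).
\]
So by Theorem~\ref{thm:pre}(3), the type needs total time at most $D_{J_i}+0.78(\tau-D_{J_i})\le\tau$. We can thus fill the shortfalls one edge at a time. This gives shares $\xi_{ij}$ with $\sum_j\xi_{ij}(s)\le1$ that collect exactly $N_{ij}$.

\medskip\noindent\emph{Step 4: conversion to real time.}
Let $a_j(s)=\sum_i\lambda_i\int_s^\tau\xi_{ij}(1-\phi_j)$. By Lemma~\ref{lem:middle}(2), $a_j(s)\le1-q_j(t_0)\le a(0)$. By \eqref{eqn:short}, the filled shortfalls contribute at most $\sum_i\lambda_iu_{ij}\le0.323\zeta_j+M_j$ to $a_j(s)$. The rest of an open edge's share contributes at most $\lambda_i$ times
\[
D_{ij}-e_{ij}(s)=\lay{(L-sK)^+}_{ij}+b_{ij}(s).
\]
With \eqref{eqn:cap}, this shows that $a_j\le a+\Delta_j$.

Let $t(s)=t_0-\int_0^s\frac{\mathrm ds'}{1-a(s')}$, which is nonnegative by Lemma~\ref{lem:num}(d). Set $\pi_{ij}=0$ before time $t(\tau)$, and
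\[
\pi_{ij}(t(s))=\xi_{ij}(s)\,\frac{1-a(s)-\Delta_j(s)}{1-a_j(s)}\le\xi_{ij}(s).
\]
Then $\sum_j\pi_{ij}\le1$ and $\sum_i\lambda_i\pi_{ij}=-\frac{\mathrm d}{\mathrm dt}\ln(1-a_j)$. So $j$ is unmatched at time $t(s)$ with probability $1-a_j(s)$. Edge $(i,j)$ is therefore matched with probability
\[
\lambda_i\int_0^\tau\pi_{ij}(t(s))\,\frac{1-a_j(s)}{1-a(s)}\dd s=\lambda_i\int_0^\tau\xi_{ij}(1-\phi_j)=\lambda_iN_{ij}.\qedhere
\]
\end{proof}

The main theorem follows by adding up the three stages.

\begin{theorem}
\label{thm:main}
With the parameters of Lemmas~\ref{lem:middle} and~\ref{lem:first}, Layered Suggested Matching matches every edge $(i,j)$ with probability $0.7007\,x_{ij}$. Hence it is $0.7007$-competitive for arbitrary edge weights and arrival rates.
\end{theorem}

\begin{proof}
The parameters are valid by Lemmas~\ref{lem:middle}(2) and~\ref{lem:first}. Edge $(i,j)$ can be matched in the first stage, by a hit that is not blocked, or by a second choice. By Fact~\ref{fact:ind}, the total probability is
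\[
\lambda_iN_{ij}+\big(\Gamma x_{ij}-\lambda_i\lay{L_j}_{ij}-\lambda_iB_{ij}\big)+\lambda_iG_{ij}=\Gamma x_{ij}.
\]
By Theorem~\ref{thm:dfm}, the expected weight of the matching is $\Gamma\cdot\mathrm{OPT}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AA} M.~Afshinmehr and A.~Ashuri. (Almost) tight bounds for weighted online stochastic matching. arXiv:2612.35387, 2026.

\bibitem{Border} K.~C. Border. Implementation of reduced form auctions: A geometric approach. \emph{Econometrica}, 59(4), 1991.

\bibitem{BSSX} B.~Brubach, K.~A. Sankararaman, A.~Srinivasan, and P.~Xu. Online stochastic matching: New algorithms and bounds. \emph{Algorithmica}, 82(10), 2020.

\bibitem{CGPV} F.~Chierichetti, M.~Giacchini, A.~Panconesi, and A.~Vattani. A new impossibility result for online bipartite matching problems. In \emph{ICALP}, 2025.

\bibitem{DFM} P.~D\"utting, M.~Feldman, and M.~Molina. Optimal online stochastic matching. arXiv:2610.19866, 2026.

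\bibitem{FMMM} J.~Feldman, A.~Mehta, V.~Mirrokni, and S.~Muthukrishnan. Online stochastic matching: Beating $1-1/e$. In \emph{FOCS}, 2009.

\bibitem{FM} M.~Feldman and M.~Molina. Online weighted stochastic matching: Nearly tight bounds and separations. arXiv:2612.37654, 2026.

\bibitem{FQWZ} Y.~Feng, G.~Qiu, X.~Wu, and S.~Zhou. Improved competitive ratio for edge-weighted online stochastic matching. arXiv:2302.05633, 2023.

\bibitem{HS} Z.~Huang and X.~Shu. Online stochastic matching, Poisson arrivals, and the natural linear program. In \emph{STOC}, 2021.

\bibitem{HSY} Z.~Huang, X.~Shu, and S.~Yan. The power of multiple choices in online stochastic matching. In \emph{STOC}, 2022.

\bibitem{JL} P.~Jaillet and X.~Lu. Online stochastic matching: New algorithms with better bounds. \emph{Mathematics of Operations Research}, 39(3), 2014.

\bibitem{KVV} R.~M. Karp, U.~V. Vazirani, and V.~V. Vazirani. An optimal algorithm for on-line bipartite matching. In \emph{STOC}, 1990.

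\bibitem{MOS} V.~H. Manshadi, S.~Oveis Gharan, and A.~Saberi. Online stochastic matching: Online actions based on offline statistics. \emph{Mathematics of Operations Research}, 37(4), 2012.

\bibitem{Yan24} S.~Yan. Edge-weighted online stochastic matching: Beating $1-\frac1e$. In \emph{SODA}, 2024. arXiv:2210.12543.

\bibitem{Yan25} S.~Yan. Edge-weighted online stochastic matching under Jaillet-Lu LP. arXiv:2504.17392, 2025.

\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:num}}
\label{app:num}

Let $E_1(x)=\int_x^\infty e^{-u}u^{-1}\dd u$ be the exponential integral. For $\beta\le v\le q(t_0)=0.909505\ldots$, we have
\[
L'(v)=\ln\frac{1-\ln\beta}{1-\ln v},\qquad L''(v)=\frac1{v(1-\ln v)},\qquad
L(v)=vL'(v)-e\big(E_1(1-\ln v)-E_1(1-\ln\beta)\big).
\]
For $v\ge q(t_0)$, we have $L'(v)=\Gamma$. These formulas give $1-t_1=L'(0.35)=0.07356\ldots$ and $\tau=0.29110\ldots$, as well as the following upper bounds. In the table,
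\[
F(v)=\frac{L(v)^2}{v\min\{1,(v-0.3257)/0.375\}}.
\]

\begin{center}
\begin{tabular}{lccccccc}
\toprule
$v$ & $0.35$ & $0.40$ & $0.45$ & $0.50$ & $0.55$ & $0.60$ & $0.65$\\
$L(v)\le$ & $0.0019$ & $0.0073$ & $0.0160$ & $0.0277$ & $0.0424$ & $0.0599$ & $0.0802$\\
$F(v)\le$ & $0.00016$ & $0.00068$ & $0.00172$ & $0.00331$ & $0.00547$ & $0.00818$ & $0.01145$\\
\midrule
$v$ & $\Gamma$ & $0.75$ & $0.80$ & $0.85$ & $0.90$ & $0.95$ & $1$\\
$L(v)\le$ & $0.1036$ & $0.1289$ & $0.1571$ & $0.1878$ & $0.2211$ & $0.2561$ & $0.2912$\\
$F(v)\le$ & $0.01532$ & $0.02216$ & $0.03086$ & $0.04150$ & $0.05432$ & $0.06904$ & $0.08480$\\
\bottomrule
\end{tabular}
\end{center}

\paragraph{Part (a)}
The curve $q$ is decreasing and equals $1$ at $t=0.2086\ldots<t_0-0.09$. The weight $\omega$ is a decreasing convex function of $q$. Its values at $q=\beta$ and $q=0.35$ give its range and $\Omega\le0.04$. Since $q(t)$ is convex on $[t_1,1]$, its average there is at most $0.325$. Jensen's inequality then gives $\Omega\ge0.0735\cdot0.423>0.031$.

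\paragraph{Part (b)}
For $v\le0.35$, we have $L(v)=\int_{t_1}^1(v-q(t))^+\dd t$. Hence
\[
K(v)\ge\frac{0.328}{0.04(\Gamma-\beta)}L(v)\ge20L(v),
\]
and $T(v)\le0.05$. On $[0.35,\Gamma]$, the function $K$ is linear. So $L-0.1036K$ is convex there, and it is nonpositive at both ends. On $[\Gamma,1]$, we have $K=1$. Finally, $L'$ is concave on $[\beta,1]$ with $L'(\beta)=0$, so $L(v)/(v-\beta)^2$ is nonincreasing.

\paragraph{Part (c)}
By the table and concavity, $\Lb\ge0.0999$ on $[0.35,\Gamma]$, and $\Lb(v)\ge0.285v$ on $[0,0.35]$. In each of the three inequalities, the left-hand side is piecewise linear and the right-hand side is concave. So it suffices to check $0$, $1$ and the breakpoints. The ones that are not immediate are $v=q$ for the first inequality, $v=\Gamma$ for the second, and $v\in\{0.411,\Gamma\}$ for the third. The left-hand sides there are at most $q$, $0.2993$ and $0.482$, respectively.

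The two integrals follow from
\[
\int_0^1\rho_{u,u'}(v)\frac{\mathrm dv}v=1-\frac{u\ln(u'/u)}{u'-u}-\ln u',
\]
which equals $0.7214\ldots$ for $K^+$ and $0.3991\ldots$ for $K^-$.

\paragraph{Part (d)}
By Fubini's theorem, $2\int_0^\tau a(s)\dd s=\int_\beta^1\frac{L^2}{vK}\dd v$. As $T\le0.05$ on $[\beta,0.35]$, this interval contributes at most $0.000017$.

On $[0.35,\Gamma]$, the slope of $K$ is an average of $1/(\Gamma-q)$ over $q\in[\beta,0.35]$. Its density is proportional to $\omega/(q(1-\ln q))$, which decreases in $q$. So the slope is at most the uniform average, which is $2.663\ldots<1/0.375$. Since $K(\Gamma)=1$, we get $L^2/(vK)\le F$ on $[0.35,1]$.

The square of a nonnegative convex function divided by a positive linear function is convex. Thus $F$ is convex on $[\Gamma,1]$. It is also convex on $[0.35,\Gamma]$, where $L''\ge1\ge L'/v$ shows that $L/\sqrt v$ is convex. The trapezoid rule on the nodes of the table is therefore an upper bound, and gives $\int_{0.35}^1F\le0.015322$. Altogether, $\int_0^\tau a\le0.00767$.

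It remains to bound the higher powers of $a$. The function $a$ is convex and nonincreasing, with $a(0)\le0.0905$ and $a(\tau)=0$. So the length $\ell(u)$ of $\{s:a(s)>u\}$ is convex on $[0,a(0)]$ and vanishes at $a(0)$. Let $\hat\ell$ be the linear function that vanishes at $a(0)$ and has the same integral. Then $\ell-\hat\ell$ is first nonnegative and then nonpositive. Hence, for $m\ge1$,
\[
\int_0^\tau a^m=\int_0^{a(0)}mu^{m-1}\ell(u)\dd u\le\int_0^{a(0)}mu^{m-1}\hat\ell(u)\dd u=\frac{2a(0)^{m-1}}{m+1}\int_0^\tau a.
\]
Summing over $m$, we conclude that
\[
\int_0^\tau\frac{\mathrm ds}{1-a(s)}\le\tau+1.065\int_0^\tau a\le0.29112+0.00817<0.2993=t_0.
\]

\end{document}
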